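# Monotone sets in Carnot groups: precise representatives in every step and classification in step two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every Carnot group three properties of a measurable set are equivalent: it is monotone in the sense of Cheeger and Kleiner; it locally minimizes the perimeter of every horizontal scalar product; it agrees almost everywhere with a precisely monotone set. This gives the converse of Rigot's minimality theorem and removes the hypothesis on the group from her existence result for precisely monotone representatives. An example in step three shows that the measure-theoretic interior and support can no longer serve as the representative. In step two and arbitrary rank, we classify all monotone and all precisely monotone sets: up to boundary points or null sets, they are the positivity sets of horizontally affine polynomials.

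## 1. Introduction

Let $G$ be a Carnot group with Lie algebra $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_s$, rank $n=\dim\mathfrak g_1$, and Haar measure $\mu$. A *horizontal line* is a curve $t\mapsto p\exp(tX)$ with $X\in\mathfrak g_1\setminus\{0\}$.

A set is *h-convex* if it meets every horizontal line in a connected set. A set $E$ is *precisely monotone* if $E$ and $E^c$ are h-convex. A measurable set $E$ is *monotone* if, on almost every horizontal line, $\mathbf 1_E$ agrees almost everywhere with a monotone function. Two sets are *equivalent* if their symmetric difference is null. A function is *h-affine* if it is affine along every horizontal line.

We write $\operatorname{Int}_\mu E$ for the open set of points having a neighbourhood in which $E^c$ is null, and put $\operatorname{spt}_\mu E=G\setminus\operatorname{Int}_\mu(E^c)$.

A scalar product on $\mathfrak g_1$ with orthonormal basis $X_1,\dots,X_n$ defines the perimeter $\operatorname{Per}(E,\cdot)$, the total variation of $(X_1\mathbf 1_E,\dots,X_n\mathbf 1_E)$. A set $E$ of locally finite perimeter is a *local minimizer* if $\operatorname{Per}(E,O)\le\operatorname{Per}(F,O)$ whenever $O\Subset G$ is open, $F$ is measurable and $E\triangle F\Subset O$.

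### Previously known results

Rigot [R] proved that monotone sets are local minimizers for every scalar product. She also proved that $\operatorname{Int}_\mu E$ and $\operatorname{spt}_\mu E$ are precisely monotone representatives of a monotone set $E$, provided that $G$ satisfies:

**(H)** For every $X\in\mathfrak g_1\setminus\{0\}$ there is $k\ge2$ such that the map $(X_1,\dots,X_k)\mapsto\exp X_1\cdots\exp X_k$ on $(\mathfrak g_1)^k$ is open at $(X,\dots,X)$.

Condition (H) holds in step two [M] but fails in general [MM, §4]. See [JSS] for its relation to pliability.

Precisely monotone sets have been classified in the following cases.

- Their boundaries are hyperplanes in the first Heisenberg group (Cheeger–Kleiner [CK]) and in the higher Heisenberg groups (Naor–Young [NY]).
- The same holds in $\mathbb H\times\mathbb R$, and in Métivier groups if $\partial E\ne G$ (Morbidelli [M]).
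- In step two and rank three, the measurable ones are described by h-affine functions (Morbidelli–Rigot [MR]).

The general step-two problem is stated as open in [M]. Higher rank and the removal of measurability are both left open in [MR]. I know of no later progress on these questions.

### New results

**Theorem A.** *Let $G$ be any Carnot group and let $E\subset G$ be measurable. The following are equivalent.*

*(a) $E$ is monotone.*

*(b) $E$ is a local minimizer for every scalar product on $\mathfrak g_1$.*

*(c) $E$ is equivalent to a precisely monotone set $E^*$.*

*In (c) one can take $\operatorname{Int}_\mu E\subset E^*\subset\operatorname{spt}_\mu E$.*

The implication (a)⇒(b) is Rigot's. Its converse is new, as is (a)⇒(c) without (H). The set $E^*$ is constructed with an ultrafilter. It is $\mu$-measurable, but we do not claim that it is Borel. The two canonical representatives do not work in general.

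**Theorem B.** *In the free Carnot group of rank two and step three there is a monotone set $E$ such that $\operatorname{Int}_\mu E$ and $\operatorname{spt}_\mu(E^c)$ are not precisely monotone.*

In step two we solve the classification problem.

**Theorem C.** *Let $G$ have step two and any rank $n$. Let $E\subset G$ be precisely monotone, with $E\neq\emptyset,G$. No measurability is assumed. Then there is a nonconstant h-affine polynomial $f$, unique up to a positive factor, such that*
$$\operatorname{Int}E=\{f>0\},\qquad \overline E=\{f\ge0\}.$$
*In exponential coordinates, $f$ has degree at most $(n+1)/2$.*

The positivity set of an h-affine function is clearly precisely monotone. Theorems A and C therefore give:

**Corollary D.** *In a step-two Carnot group, the following are equivalent for a measurable set: it is monotone; it is a local minimizer for every scalar product; it is equivalent to $\{f>0\}$ for an h-affine polynomial $f$.*

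Le Donne, Morbidelli and Rigot [LMR] determined the h-affine functions of every step-two group, so this classification is explicit.

### Results used

Besides textbook facts, we use the following three results.

**(R)** [R, Theorem 1.2 and Corollary 1.4]. In any Carnot group, monotone sets are local minimizers for every scalar product. If $E$ is a local minimizer for some scalar product, then $\operatorname{Int}_\mu E$ and $\operatorname{spt}_\mu E$ are equivalent to $E$.

**(CK)** [CK, Theorem 4.3]. If $E$ is a nonempty, proper, precisely monotone subset of the first Heisenberg group, then $C\subset E\subset\overline C$ for an open affine half-space $C$ in exponential coordinates.

**(M)** [M, Proposition 3.3]; see also [MR, Proposition 2.3]. Let $E$ be precisely monotone in a step-two group. Let $p\in\partial E$ and $X\in\mathfrak g_1$, with $p\exp X\in\operatorname{Int}E$. Then $p\exp(tX)$ lies in $\operatorname{Int}E$ for all $t>0$, and in $\operatorname{Int}(E^c)$ for all $t<0$.

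## 2. Proof of Theorem A

The implication (a)⇒(b) is part of (R). The implication (c)⇒(a) holds because a null set meets almost every horizontal line in a null set.

Assume (b). Put
$$U=\operatorname{Int}_\mu E,\qquad V=\operatorname{Int}_\mu(E^c),\qquad S=G\setminus(U\cup V).$$
By (R), the disjoint open sets $U$ and $V$ are equivalent to $E$ and $E^c$, and $\mu(S)=0$.

**Step 1. No horizontal line contains points of $U,V,U$ in this order, or points of $V,U,V$ in this order.**

By symmetry, it suffices to exclude that $p,\,p\exp X\in U$ and $p\exp(aX)\in V$, where $X\in\mathfrak g_1$ and $0<a<1$.

Complete $X$ to a basis $X,X_2,\dots,X_n$ of $\mathfrak g_1$, and let $N=\operatorname{span}(X_2,\dots,X_n)\oplus[\mathfrak g,\mathfrak g]$. Use the global coordinates
$$N\times\mathbb R\ni(\nu,t)\mapsto p\exp(\nu)\exp(tX).$$
In these coordinates $X=\partial_t$, and $\mu$ is a suitably normalized Lebesgue measure $d\nu\,dt$.

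Choose a ball $B\subset N$ centred at $0$ and a small $\varepsilon>0$ such that
$$B\times\big((0,\varepsilon)\cup(1-\varepsilon,1)\big)\subset U,\qquad B\times(a-\varepsilon,a+\varepsilon)\subset V.$$
Let $F=E\cup(B\times(0,1))$ and $O=2B\times(-1,2)$. Then $E\triangle F\Subset O$. The set $F$ has locally finite perimeter, being a union of two such sets.

For almost every $\nu\in B$, passing from $E$ to $F$ lowers the essential variation of the characteristic function on $\{\nu\}\times(-1,2)$ by at least $2$. For $\nu\notin B$ nothing changes. The slicing formula for directional variation [AFP, §3.11] gives
$$|X\mathbf 1_F|(O)\le|X\mathbf 1_E|(O)-2|B|.$$

Let $\operatorname{Per}_\eta$ be the perimeter for which $X,\eta X_2,\dots,\eta X_n$ is orthonormal. For small $\eta>0$,
$$\operatorname{Per}_\eta(F,O)\le|X\mathbf 1_F|(O)+\eta\sum_{j\ge2}|X_j\mathbf 1_F|(O)<|X\mathbf 1_E|(O)\le\operatorname{Per}_\eta(E,O).$$
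This contradicts (b). (The same degeneration of scalar products is used for sub-Laplacians in [LMR, §2].)

**Step 2. The sets $U$ and $V$ are h-convex.**

Let $q$ lie on a horizontal segment with endpoints $p,p'\in U$. For $g$ near the identity we have $gp,gp'\in U$, so $gq\notin V$ by Step 1. Thus a neighbourhood of $q$ misses $V$. The set $E^c$ is null in that neighbourhood, so $q\in U$. The argument for $V$ is the same.

**Step 3. For every horizontal line $L$, the function $\mathbf 1_U$ is monotone on $gL$ for almost every $g\in G$.**

For each $p\in L$, the set $\{g:gp\in S\}=Sp^{-1}$ is null. By Fubini's theorem, $S\cap gL$ is null in $gL$ for almost every $g$. For such $g$, Step 2 shows that $U\cap gL$ and $V\cap gL$ are disjoint open intervals with dense union. Hence $U\cap gL$ is empty, a half-line, or all of $gL$.

**Step 4. The representative.**

Consider the sets $A\setminus Z$, where $A$ is a neighbourhood of the identity and $Z$ is null. They are nonempty, and their family is closed under finite intersections. Let $\mathcal U$ be an ultrafilter on $G$ containing all of them, and define
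$$E^*=\big\{p\in G:\ \{g:gp\in U\}\in\mathcal U\big\}.$$
Since $U$ and $V$ are open and disjoint, $U\subset E^*\subset G\setminus V$. In particular, $E^*$ is measurable and equivalent to $E$.

Take three points $p_1,p_2,p_3$ in order on a horizontal line $L$. Each set $\{g:\mathbf 1_U(gp_i)=\mathbf 1_{E^*}(p_i)\}$ belongs to $\mathcal U$. So does the conull set of Step 3. These four sets therefore have a common element. Hence the sequence $(\mathbf 1_{E^*}(p_i))_{i=1}^3$ is monotone, and $E^*$ is precisely monotone. ∎

## 3. Proof of Theorem B

On $\mathbb R^5$, with coordinates $(x,y,z,u,w)$, let
$$X=\partial_x+y\,\partial_z+z\,\partial_u+y^2\partial_w,\qquad Y=\partial_y .$$
Then $Z=[Y,X]=\partial_z+2y\,\partial_w$, $[Z,X]=\partial_u$ and $[Y,Z]=2\partial_w$. These five complete, everywhere independent fields span the free nilpotent Lie algebra of rank two and step three. They identify $\mathbb R^5$ with the corresponding Carnot group, with $\mathfrak g_1=\operatorname{span}(X,Y)$. Define
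$$P=12u^2-12xuz+4x^2z^2-x^3w,\qquad E=\{|x|<1\}\cup\{P>0\}.$$

Almost every horizontal line can be parametrized by $x$. On such a line $y$ is affine, $z'=y$, $u'=z$ and $w'=y^2$. Thus
$$u=a_0+a_1x+a_2x^2+a_3x^3,\qquad z=u',\qquad w=w_0+4a_2^2x+12a_2a_3x^2+12a_3^2x^3.$$
On substituting, the terms of degree $4$, $5$ and $6$ cancel. For some constant $\kappa$ we get
$$P=12a_0^2+12a_0a_1x+4a_1^2x^2+\kappa x^3=x^3M(1/x),$$
where
$$M(r)=12a_0^2r^3+12a_0a_1r^2+4a_1^2r+\kappa,\qquad M'(r)=(6a_0r+2a_1)^2 .$$

For almost every line, $a_0\ne0$. Then $M$ is a strictly increasing cubic with a unique zero $r_0$, and $P$ has the sign of $1-r_0x$. The trace of $E$ on the line is $\{|x|<1\}\cup\{r_0x<1\}$, which is a half-line or the whole line. So $E$ is monotone.

The $x$-axis is a horizontal line, and $0\in\operatorname{Int}_\mu E$. At the points $(\pm2,0,0,0,0)$ we have $P=0$ and $\partial_wP\ne0$, so neither lies in $\operatorname{Int}_\mu E$. Thus $G\setminus\operatorname{Int}_\mu E=\operatorname{spt}_\mu(E^c)$ is not h-convex. ∎

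**Remark.** If this $E$ were equivalent to $\{f>0\}$ for an h-affine polynomial $f$, then $f$ would vanish on open pieces of both hyperplanes $x=\pm1$. It would then vanish on both hyperplanes, and hence identically. So Corollary D fails in step three, as is also known from other examples [BL, AL].

## 4. A rigidity theorem for bivectors

This section contains the main part of the proof of Theorem C.

Let $m\ge3$ and $W=\Lambda^2\mathbb R^m$, and write $e_{ij}=e_i\wedge e_j$. A bivector is *simple* if it has the form $a\wedge b$. A *simple line* is an affine line with simple direction. A *flat* is an affine subspace contained in some $p+a\wedge\mathbb R^m$. Every line in a flat is simple.

A function is *sign-affine* on an affine subspace if it equals $\operatorname{sgn}\ell$ there, for some affine function $\ell$. Here $\operatorname{sgn}0=0$, and $\ell$ may be constant.

Let $e^\omega=\sum_k\omega^k/k!$ be the exponential in the exterior algebra, and put
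$$\mathcal P=\{\omega\mapsto\alpha(e^\omega):\ \alpha\in(\Lambda^{\rm even}\mathbb R^m)^*\}.$$
The coordinates of $e^\omega$ are the Pfaffians indexed by the even subsets of $\{1,\dots,m\}$. Distinct Pfaffians have no common monomial, so
$$\dim\mathcal P=2^{m-1}.$$
Elements of $\mathcal P$ have degree at most $m/2$. They are affine on flats, since $e^{p+a\wedge b}=e^p\wedge(1+a\wedge b)$. The space $\mathcal P$ is invariant under translations and under $GL_m(\mathbb R)$.

**Proposition 1.** *Let $\sigma:W\to\{-1,0,1\}$ be sign-affine on every simple line. Suppose that $\{\sigma=1\}$ and $\{\sigma=-1\}$ are open and nonempty. Then $\sigma=\operatorname{sgn}f$ for some $f\in\mathcal P$.*

This is a real affine counterpart of Shult's theorem on geometric hyperplanes of half-spin geometries [S], which we do not use. We show that a piece of $\{\sigma=0\}$ is an analytic graph, find $f$ by a dimension count, and then extend the identity $\sigma=\operatorname{sgn}f$ to all of $W$. The graph description in Step 1 extends the rank-three one in [MR, §3].

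### Step 0. The function $\sigma$ is sign-affine on every flat

Suppose $\sigma$ is not constant on the flat $\Pi$. Then it is nonconstant on a line in $\Pi$, so it takes both signs. The sets $\Pi\cap\{\sigma=\pm1\}$ are disjoint, convex and relatively open. Hence some affine function $\ell$ is positive on $\Pi\cap\{\sigma=1\}$ and negative on $\Pi\cap\{\sigma=-1\}$.

If $p\in\Pi$ and $\sigma(p)=0$, then joining $p$ to a point of either set shows that $p$ lies in the closure of both. So $\ell(p)=0$. Thus $\sigma=\operatorname{sgn}\ell$ on $\Pi$.

### Step 1. A graph

Since $\sigma$ is nonconstant, it is nonconstant on some line parallel to a coordinate axis. After a translation and a change of basis of $\mathbb R^m$, we may assume that $\sigma(te_{12})=\operatorname{sgn}t$. Write
$$\omega=t\,e_{12}+\sum_{j\ge3}(u_je_{1j}+v_je_{j2})+\sum_{3\le i<j}w_{ij}e_{ij}.$$
Let $H=\{t=0\}$, write $q=(u,v,w)\in H$, and use maximum norms.

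Choose $\rho>0$ such that $\sigma(\pm1,0,0,w)=\pm1$ for $|w|\le\rho$, and fix such a $w$. Apply Step 0 to the flat in which $(t,u)$ varies and $v=0$. It shows that $\sigma$ passes from $-1$ to $1$ along the $t$-line over $(u,0,w)$, for every $u$. Now apply Step 0 to the flats in which $(t,v)$ varies. The same then holds over every $(u,v,w)$. Hence there is a function $\varphi$, with $\varphi(0)=0$, such that
$$\sigma(t,q)=\operatorname{sgn}(t-\varphi(q))\qquad\text{whenever }|w|\le\rho.\tag{1}$$

The function $\varphi$ is continuous because $\{\sigma=\pm1\}$ are open. By Step 0, it is affine in $u$ for fixed $(v,w)$, and affine in $v$ for fixed $(u,w)$.

### Step 2. The function $\varphi$ is real-analytic near $0$

For $i\ge3$, the function $c_i(q)=\partial_{v_i}\varphi(q)=\varphi(q+e_{i2})-\varphi(q)$ is continuous. Let
$$K=\{|u|\le2,\ |v|\le2,\ |w|\le\rho\},\qquad \lambda=1+\max_i\max_K|c_i|,\qquad \delta=\min\Big(\rho,\frac1{2\lambda}\Big).$$

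Fix $3\le i<j$ and put $\eta=\lambda e_{1j}+e_{ij}\in H$. We claim that
$$A=\frac{\varphi}{\lambda-c_i}\quad\text{and}\quad B=\frac1{\lambda-c_i}\quad\text{are affine on every segment in $K$ parallel to }\eta.\tag{2}$$

To see this, fix $q\in K$ and $\tau\in\mathbb R$, and consider the flat parametrized by
$$(\beta,s)\mapsto\tau e_{12}+q+(\lambda e_1+e_i)\wedge(\beta e_2+se_j).$$
When $q+s\eta\in K$, formula (1) shows that the value of $\sigma$ at this point is
$$\operatorname{sgn}\big(\tau+\lambda\beta-\varphi(q+s\eta)-\beta\,c_i(q+s\eta)\big).$$
For each such $s$, its only zero is $\beta=(A-\tau B)(q+s\eta)$. By Step 0 the zeros lie on a straight line, so this expression is affine in $s$. Taking $\tau=0$ and $\tau=1$ proves (2).

We now prove the following statement by induction on a set $J$ of $w$-coordinates:

> Whenever the $w$-coordinates outside $J$ are fixed in $[-\delta,\delta]$, the function $\varphi$ is analytic in $(u,v,w_J)$, for all $u,v$ and $|w_J|<\delta$.

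For $J=\emptyset$ this holds because $\varphi$ is a polynomial in $(u,v)$.

Assume it for $J$, and add the coordinate $w_{ij}$. For $|u|,|v|<1$ and $|w|\le\delta$, put $q^\pm=q+(\pm\delta-w_{ij})\eta$. These points lie in $K$, depend affinely on $q$, and have $ij$-coordinate $\pm\delta$. By (2),
$$A(q)=\frac{\delta+w_{ij}}{2\delta}A(q^+)+\frac{\delta-w_{ij}}{2\delta}A(q^-),$$
and the same formula holds for $B$.

By the induction hypothesis, $\varphi$ and $c_i$ are analytic in $(u,v,w_J)$ on the two slices $w_{ij}=\pm\delta$. Hence $A$, $B$ and $\varphi=A/B$ are analytic in $(u,v,w_J,w_{ij})$ for $|u|,|v|<1$.

Finally, $\varphi$ is a polynomial of degree at most two in $(u,v)$. Its coefficients are fixed linear combinations of its values at finitely many points with $|u|,|v|<1$. Analyticity therefore holds for all $u,v$, which completes the induction.

### Step 3. Leading terms

For $f\in\mathcal P$, let $g_f$ be the germ at $0\in H$ of the analytic function $q\mapsto f(\varphi(q),q)$.

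Give $u,v$ weight $1$ and $w$ weight $2$. The map $D_r(t,u,v,w)=(t,ru,rv,r^2w)$ is induced by $\operatorname{diag}(1,1,r,\dots,r)$, so it preserves simple lines. If $g_f\ne0$, let $\psi$ be the nonzero part of lowest weight in its Taylor series, and let $k$ be that weight. As $r\downarrow0$,
$$r^{-k}g_f\circ D_r\to\psi,\qquad\varphi\circ D_r\to0,\tag{3}$$
locally uniformly on $H$. We claim that $\psi$ belongs to
$$\mathcal Q=\{\text{polynomials }\psi\text{ on }H:\ \partial_\xi^2\psi=0\text{ for every simple }\xi\in H\}.$$

It suffices to prove that
$$\psi(q+\xi)+\psi(q-\xi)=2\psi(q)\tag{4}$$
for $q\in H$ and simple $\xi\in H$. Since the $e_{12}$-coefficient of $\xi$ vanishes, we can write $\xi=a\wedge b$ with $b\in\operatorname{span}(e_3,\dots,e_m)$. By continuity we may assume that $a\notin\operatorname{span}(e_3,\dots,e_m)$. Choose $c\in\mathbb R^m$ such that $a\wedge c$ has $e_{12}$-coefficient $1$.

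By (1), (3) and the intermediate value theorem, for small $r$ there are numbers $s_r^\pm\to0$ such that $\sigma\circ D_r$ vanishes at both points
$$\omega_r^\pm=q\pm a\wedge b+s_r^\pm\,a\wedge c.$$
These points lie on a common simple line, so $\sigma\circ D_r$ also vanishes at their midpoint $\omega_r^0$. Since $f$ is affine on simple lines,
$$f(D_r\omega_r^+)+f(D_r\omega_r^-)=2f(D_r\omega_r^0).$$

All three arguments of $f$ lie on the graph of $\varphi$. So each value equals $g_f\circ D_r$ evaluated at the $H$-component of the corresponding point $\omega_r^+$, $\omega_r^-$ or $\omega_r^0$. These components converge to $q+\xi$, $q-\xi$ and $q$. Multiplying by $r^{-k}$ and using (3) gives (4).

### Step 4. A dimension count

We show that
$$\dim\mathcal Q\le2^{m-1}-1.\tag{5}$$

Call a pair $\{i,j\}$ *allowed* if it differs from $\{1,2\}$, and let $\partial_{ij}$ be the derivative along $e_{ij}$. Let $\psi\in\mathcal Q$. Take successively $\xi=e_{ij}$, $\xi=e_i\wedge(e_j+e_k)$ and $\xi=(e_i+e_k)\wedge(e_j+e_l)$. This gives
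$$\partial_{ij}^2\psi=0,\qquad\partial_{ij}\partial_{ik}\psi=0,\qquad\partial_{ij}\partial_{kl}\psi=-\partial_{il}\partial_{kj}\psi,\tag{6}$$
whenever the indices are distinct and all the pairs occurring in the identity are allowed.

By the first two identities, each monomial of $\psi$ corresponds to a perfect matching, by allowed pairs, of an even subset $I\subset\{1,\dots,m\}$. The subset $I=\{1,2\}$ cannot occur. By the third identity, replacing $\{i,j\},\{k,l\}$ by allowed pairs $\{i,l\},\{k,j\}$ changes the coefficient of the monomial at most by a fixed sign.

Any two allowed matchings $M,M'$ of $I$ are connected by such replacements. Indeed, let $i=\min I$, and let $j$ and $l$ be its partners in $M$ and $M'$. If $j\ne l$, let $k$ be the partner of $l$ in $M$, and perform the replacement above. The pair $\{i,l\}$ is allowed because it belongs to $M'$. The pair $\{k,j\}$ is allowed because it does not contain $1$. Now remove the common pair $\{i,l\}$ and repeat.

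So $\psi$ is determined by one coefficient for each even subset $I\ne\{1,2\}$. This proves (5).

Suppose that the linear map $f\mapsto g_f$ were injective. Let $\mathcal P_k$ consist of those $f$ for which $g_f$ has no Taylor terms of weight less than $k$. Analyticity gives $\bigcap_k\mathcal P_k=0$. By Step 3, $\mathcal P_k/\mathcal P_{k+1}$ embeds in the space of elements of $\mathcal Q$ that are homogeneous of weight $k$. Summing over $k$ gives $2^{m-1}\le\dim\mathcal Q$, contrary to (5).

Hence there is a nonzero $f\in\mathcal P$ with $g_f=0$. Write $f=f_0(q)+tf_1(q)$. For $q$ near $0$ and all $t$,
$$f=f_1(q)\,(t-\varphi(q)).$$
The polynomial $f_1$ is nonzero because $f$ is. After replacing $f$ by $-f$ if necessary, there is a nonempty open set $O\subset H$ such that
$$f_1>0\ \text{ on }O,\qquad\sigma=\operatorname{sgn}f\ \text{ on }\mathbb Re_{12}+O.\tag{7}$$

### Step 5. From local to global

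Let $\Omega$ be the interior of $\{\sigma=\operatorname{sgn}f\}$. Call a simple line *good* if it lies in $\Omega$ and $f$ is nonconstant on it. Good lines exist by (7).

*(i) A flat $\Pi$ that contains a good line lies in $\Omega$.*

Take a ball in $\Omega$ centred at the zero of $f$ on that line. For all small $h\in W$, the function $f$ takes both signs on the intersection of this ball with $\Pi+h$. On $\Pi+h$, the function $f$ is affine and $\sigma=\operatorname{sgn}\ell$ with $\ell$ affine.

Two affine functions with the same sign on an open convex set where they change sign are positive multiples of each other. So $\sigma=\operatorname{sgn}f$ on $\Pi+h$ for all small $h$, which proves (i).

*(ii) If one line through $p$ is good, then so is $p+\mathbb R\xi$ for every simple $\xi$ with $df_p(\xi)\ne0$.*

Let $a\wedge b$ be the direction of the good line, and let $\xi=a'\wedge b'$. The linear forms $c\mapsto df_p(a\wedge c)$ and $c\mapsto df_p(a'\wedge c)$ are nonzero. Choose $c$ at which neither vanishes.

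Apply (i) successively to the flats $p+a\wedge\mathbb R^m$, $p+c\wedge\mathbb R^m$ and $p+a'\wedge\mathbb R^m$. It shows in turn that the lines through $p$ with directions $a\wedge c$, $a'\wedge c$ and $a'\wedge b'$ are good.

*(iii) The set $\Omega$ is dense.*

Let $p$ lie on a good line. The pairs $(a,b)$ with $df_p(a\wedge b)\ne0$ are dense. By perturbing the standard basis, we find a basis $\xi_1,\dots,\xi_d$ of $W$ consisting of simple bivectors with $df_p(\xi_k)\ne0$.

For $s\in\mathbb R^d$, put $p_k(s)=p+\sum_{j\le k}s_j\xi_j$. Each polynomial $s\mapsto df_{p_{k-1}(s)}(\xi_k)$ is nonzero at $s=0$. So for a dense set of $s$, none of them vanishes. For such $s$, (ii) shows inductively that all the lines $p_{k-1}(s)+\mathbb R\xi_k$ are good. In particular $p_d(s)\in\Omega$, which proves (iii).

*(iv) Conclusion.*

Suppose that $\sigma$ and $\operatorname{sgn}f$ differ at a point $p$. They cannot both be nonzero at $p$, since they would then differ on a neighbourhood. So one of them, call it $\sigma_0$, vanishes at $p$. The other is a nonzero constant, say $1$, on an open coordinate box around $p$.

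Since $\{\sigma_0=-1\}$ is open, (iii) gives $\sigma_0\ge0$ on the box. A sign-affine function on a line that vanishes at a point and is nonnegative nearby vanishes identically. Moving along coordinate lines, we get $\sigma_0=0$ on the whole box. This contradicts (iii) and proves Proposition 1. ∎

## 5. Proof of Theorem C

### Interior points without measurability

**Lemma 2.** *If a step-two Carnot group is a finite union of h-convex sets, then one of them has nonempty interior.*

The proof combines a recurrence argument with the idea, found in Rickly's work [Rk], of generating open sets as h-convex hulls of finite sets.

*Proof.* The group $G$ is nilpotent, hence amenable as a discrete group. So there is a right-invariant, finitely additive probability measure $\mathfrak m$ defined on all subsets of $G$. One of the given h-convex sets, say $C$, has $\mathfrak m(C)>0$.

We use the following recurrence property. If $\mathfrak m(A)>0$, $X\in\mathfrak g_1$ and $\eta>0$, then there is $c\in(0,\eta)$ such that
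$$\mathfrak m\{p:\ p\exp(cX)\in A\text{ and }p\exp(-cX)\in A\}>0.\tag{8}$$
Indeed, take an integer $k>1/\mathfrak m(A)$. Two of the sets $A\exp(j\eta X/k)$, $1\le j\le k$, intersect in positive measure. A right translation of this intersection gives (8).

Let $X,Y\in\mathfrak g_1$. Applying (8) twice, we find $c,d>0$ and a set of points $p$ of positive measure for which all four points $p\exp(\pm cX)\exp(\pm dY)$ lie in $C$. For such $p$ and $|y|\le d$, h-convexity shows that $C$ contains $p\exp(cX)\exp(yY)$ and $p\exp(-cX)\exp(-yY)$. These two points equal
$$p\exp\big(\tfrac12cy[X,Y]\big)\exp\big(\pm(cX+yY)\big).$$
So $C$ also contains $p\exp(\frac12cy[X,Y])$. Therefore the set
$$C'=\{p:\ p\exp(s[X,Y])\in C\text{ for all }|s|\le cd/2\}$$
has positive measure. It is h-convex, being an intersection of central translates of $C$.

We may thus repeat the argument with $C'$ in place of $C$, running through brackets that form a basis of $\mathfrak g_2$. Fixing a norm on $\mathfrak g_2$, we obtain $\varepsilon>0$ such that
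$$A=\{p:\ p\exp Z\in C\text{ for all }Z\in\mathfrak g_2,\ |Z|\le\varepsilon\}$$
has positive measure.

Let $X_1,\dots,X_n$ be a basis of $\mathfrak g_1$, and let $\eta>0$. Applying (8) $n$ times gives a point $p$ and numbers $c_i\in(0,\eta)$ such that
$$p\exp(\pm c_1X_1)\cdots\exp(\pm c_nX_n)\in A$$
for all choices of signs. Put $R=\sum_i[-c_i,c_i]X_i$.

By the Baker–Campbell–Hausdorff formula, there is a constant $K$ independent of $\eta$ with the following two properties.

- The set $C$ contains $p\exp(v+Z)$ whenever $v$ is a vertex of $R$ and $|Z|\le\varepsilon-K\eta^2$.
- Along a horizontal segment of points $p\exp(v+Z)$ with $v\in R$, the component $Z$ varies by at most $K\eta^2$.

Apply h-convexity successively in the directions $X_1,\dots,X_n$. We find that $C$ contains $p\exp(v+Z)$ for all $v\in R$ and $|Z|\le\varepsilon-(n+1)K\eta^2$. For small $\eta$, these points form a neighbourhood of $p$. ∎

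### Uniqueness

Let $f,g$ be nonzero h-affine polynomials on a step-two group, with $\operatorname{sgn}f=\operatorname{sgn}g$. On each horizontal line they are affine functions with the same sign, hence proportional. Thus $f\,Xg=g\,Xf$ for all $X\in\mathfrak g_1$.

Since $\mathfrak g_1$ generates $\mathfrak g$, the quotient $g/f$ is locally constant on $\{f\ne0\}$. As $f$ and $g$ are polynomials, $g=cf$ for some $c>0$.

### Existence

**The free group as a space of bivectors.** Put $m=n+1$ and identify $\mathbb R^m$ with $\mathbb Re_0\oplus\mathfrak g_1$. Write elements of $W=\Lambda^2\mathbb R^m$ as $(x,z)=e_0\wedge x+z$, with $x\in\mathfrak g_1$ and $z\in\Lambda^2\mathfrak g_1$. The product
$$(x,z)\cdot(x',z')=(x+x',\,z+z'+x\wedge x')$$
makes $W$ the free step-two group of rank $n$, in exponential coordinates.

Left translation by $p=(x,z)$ is the map $\omega\mapsto p+(\Lambda^2T_x)\omega$, where $T_xe_0=e_0+x$ and $T_x$ is the identity on $\mathfrak g_1$. So left translations are affine and preserve simple lines. In particular, horizontal lines are simple, and the elements of $\mathcal P$ are h-affine.

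Let $b:\Lambda^2\mathfrak g_1\to\mathfrak g_2$ be the linear map with $b(x\wedge y)=\frac12[x,y]$. Then $\pi(x,z)=\exp(x+b(z))$ is an open surjective homomorphism $W\to G$. It maps horizontal lines onto horizontal lines, and every horizontal line of $G$ is such an image.

**The sign function.** Let $E$ be as in Theorem C. For $\omega\in W$, let $\sigma(\omega)$ be $1$, $0$ or $-1$ according as $\pi(\omega)$ lies in $\operatorname{Int}E$, $\partial E$ or $\operatorname{Int}(E^c)$. The sets $\{\sigma=\pm1\}$ are open.

The function $\sigma$ is sign-affine on every horizontal line. If it has no zero on the line, it is constant by connectedness. If it has a zero but does not vanish identically, apply (M) to $E$ or to $E^c$.

By Lemma 2, $\sigma\not\equiv0$. Since $E\ne\emptyset,G$, also $\sigma\not\equiv\pm1$. Any two points are joined by a chain of horizontal segments, so $\sigma$ is nonconstant on some horizontal line. Hence it takes both signs.

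**From horizontal lines to all simple lines.** Every simple bivector lies in a subspace $\mathbb H=\Lambda^2(\mathbb Re_0\oplus P)$, where $P\subset\mathfrak g_1$ is a plane. This subspace is a subgroup of $W$, a copy of the first Heisenberg group in exponential coordinates. Every simple line is therefore a left translate of a line in such a subgroup.

Fix $p\in W$ and define $\tau(\omega)=\sigma(p\cdot\omega)$ on $\mathbb H$. The sets $\{\tau=\pm1\}$ are open and precisely monotone in $\mathbb H$. By (CK), each is empty, all of $\mathbb H$, or an open half-space. If neither is a half-space, then $\tau$ is constant.

Otherwise, suppose by symmetry that $\{\tau=1\}=\{\ell>0\}$, with $\ell$ affine and nonconstant. Then $\ell$ is nonconstant on some horizontal line, and on that line $\tau=\operatorname{sgn}\ell$. So $\{\tau=-1\}$ is an open half-space, disjoint from $\{\ell>0\}$, whose closure meets $\{\ell=0\}$. It must equal $\{\ell<0\}$.

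In all cases $\tau$ is sign-affine on $\mathbb H$. Hence $\sigma$ is sign-affine on every simple line.

**Descent to $G$.** Proposition 1 gives a nonconstant $\tilde f\in\mathcal P$ with $\sigma=\operatorname{sgn}\tilde f$.

Let $k\in\ker\pi$. Since $k$ is central, $k\cdot\omega=\omega+k$. Thus $\tilde f(\cdot+k)$ is an h-affine polynomial with the same sign as $\tilde f$. By uniqueness it equals $c\tilde f$, and comparing terms of top degree gives $c=1$.

So $\tilde f=f\circ\pi$ for a function $f$ on $G$. In exponential coordinates $\pi$ is a linear surjection, so $f$ is a polynomial of degree at most $m/2=(n+1)/2$. It is h-affine because horizontal lines lift to $W$. Finally,
$$\operatorname{Int}E=\{f>0\},\qquad\overline E=G\setminus\operatorname{Int}(E^c)=\{f\ge0\}.$$
This proves Theorem C. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

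[AL] G. Antonelli, E. Le Donne, *Polynomial and horizontally polynomial functions on Lie groups*, arXiv:2011.13665.

[BL] C. Bellettini, E. Le Donne, *Sets with constant normal in Carnot groups: properties and examples*, Comment. Math. Helv. 96 (2021), 149–198.

[CK] J. Cheeger, B. Kleiner, *Metric differentiation, monotonicity and maps to $L^1$*, Invent. Math. 182 (2010), 335–370.

[JSS] F. Jean, M. Sigalotti, A. Socionovo, *A note on pliability and the openness of the multiexponential map in Carnot groups*, arXiv:2507.13049.

[LMR] E. Le Donne, D. Morbidelli, S. Rigot, *Horizontally affine functions on step-2 Carnot algebras*, arXiv:2004.08129.

[M] D. Morbidelli, *On the inner cone property for convex sets in two-step Carnot groups, with applications to monotone sets*, Publ. Mat. 64 (2020), 391–421.

[MM] A. Montanari, D. Morbidelli, *Multiexponential maps in Carnot groups with applications to convexity and differentiability*, Ann. Mat. Pura Appl. (4) 200 (2021), 253–272.

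[MR] D. Morbidelli, S. Rigot, *Precisely monotone sets in step-2 rank-3 Carnot algebras*, arXiv:2106.13490.

[NY] A. Naor, R. Young, *Vertical perimeter versus horizontal perimeter*, Ann. of Math. (2) 188 (2018), 171–279.

[R] S. Rigot, *Monotone sets and local minimizers for the perimeter in Carnot groups*, arXiv:2206.03094.

[Rk] M. Rickly, *First-order regularity of convex functions on Carnot groups*, J. Geom. Anal. 16 (2006).

[S] E. E. Shult, *Geometric hyperplanes of the half-spin geometries arise from embeddings*, Bull. Belg. Math. Soc. Simon Stevin 1 (1994).
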